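\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}

\title{Sharp Dimension-Free Representer Theorems\\ for Vector-Valued Neural Networks and Operators}
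\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Representer theorems show that learning in an infinite-dimensional function space can be done with a finite neural network. For scalar outputs, $N$ data points require at most $N$ neurons. In a vector-valued reproducing kernel Banach space (vv-RKBS), the known counts grow with the number of measurements of each output or, for Euclidean outputs, quadratically in $N$. We determine how much the norm must increase when a function in an integral vv-RKBS is replaced by a network with $k$ neurons and exactly the same values at $N$ points. For every output space of nontrivial type and all $k\ge 3N$, the worst-case factor is of order $1+T_k\sqrt{N/k}$, where $T_k$ is the type 2 constant of the space on $k$ vectors. Among these spaces, $O(N)$ neurons therefore suffice for a near-minimal norm if and only if the space has type 2. Exactly $N$ neurons do not suffice for any infinite-dimensional output space. For $L^p$ outputs, the required width has order $N$ if $2\le p\le\infty$, has order $N^{p/(2p-2)}$ if $1<p<2$, and is exponential if $p=1$. The exponential bound also applies to ReLU DeepONets. Finally, we show that ReLU networks of any depth and of width $N(1+1/\eps)$ come within a factor $1+\eps$ of the optimal weight decay objective.
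\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification (MSC): 46E15, 68T07, 46B07, 46B28, 46G10}}

\section{Introduction}
Neural networks are routinely trained to predict objects much larger than a single number, such as images, velocity fields, and solutions of partial differential equations. A basic question about these models is how wide they have to be.

The function space perspective addresses this question by starting from networks of unlimited width. Given a Banach space $\U$ of outputs and a feature function $\phi$, the integral vector-valued reproducing kernel Banach space (vv-RKBS) \cite{bartolucci2024,dummer} consists of the functions
\begin{equation}\label{eq:integral}
f(x)=\int_\Omega\phi(x,w)\,d\mu(w),
\end{equation}
where $\mu$ is a $\U$-valued measure. The norm of $f$ is the least total variation of such a measure, and a measure with $k$ atoms is a network with $k$ neurons. For $\U=\R$, regularized learning from $N$ data points has a solution with at most $N$ neurons \cite{bach,bartolucci2023,bredies,parhi}. In a vector-valued reproducing kernel Hilbert space, $N$ kernel terms suffice whatever the dimension of the outputs \cite{micchelli}.

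The known counts in the vv-RKBS setting are much larger. Dummer, Heeringa, and Iglesias \cite{dummer} observe each output through $d$ linear measurements and obtain $Nd$ neurons. For a neural operator, this number diverges as the output mesh is refined. They ask what additional structure would give $N$ terms, suggest that groupwise sparsity could play a role, and point to the reliance on finite-dimensional measurements as a limitation. For Euclidean outputs, Shenouda et al.\ \cite{shenouda} obtain $N^2$ neurons. For deep networks with weight decay, Jacot et al.\ \cite{jacot} obtain $N(N+1)$ neurons per layer, and give an example that needs $N^2/4$. Thus exact minimizers cannot have linear width in general. The kernel chains of Heeringa et al.\ \cite{heeringa} do have $N$ neurons per layer, but their norm differs from weight decay. Recent accounts of these different function spaces include \cite{higuera,nakhleh,ongie}.

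In this work, we keep the values at the data points exact and ask for the price of a narrow network in terms of the norm. Let $\rho_\U(N,k)$ be the worst-case factor by which the norm increases when only $k$ neurons are allowed. Our main result is that, for every Banach space $\U$ and all $k\ge 3N\ge6$,
\begin{equation}\label{eq:main}
c\,\frac{\log N}{\log k}\,C_k(\U^*)\sqrt{\frac Nk}\ \le\ \rho_\U(N,k)\ \le\ 1+7\,T_k(\U)\sqrt{\frac Nk}.
\end{equation}
Here $c>0$ is an absolute constant, and $T_k$ and $C_k$ are the type 2 and cotype 2 constants on $k$ vectors. No measurement operator, predual, or reflexivity is needed. When $\U$ has nontrivial type, for instance when it is uniformly convex, we deduce that $\rho_\U(N,k)$ has the order of the right-hand side. In this class, the structure that yields $O(N)$ terms is therefore exactly type 2. Table \ref{tab:widths} lists the resulting widths for common output spaces.

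\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Infinite-dimensional output space & Neurons needed for a factor $1+\eps$\\
\hline\hline
Hilbert space & $\Theta(N/\eps)$ for $1/N\le\eps\le1$\\
$L^p$ with $2\le p\le\infty$, continuous functions & $\Theta(N)$\\
$L^p$ with $1<p<2$ & $\Theta(N^{p/(2p-2)})$\\
$L^1$, measures & $\exp(\Theta(N))$\\
\hline
\end{tabular}
\caption{Worst-case width for $N$ data points. In the last three rows, $\eps>0$ is fixed.}
\label{tab:widths}
\end{table}

Several earlier ideas enter the proofs. Maurey's sampling method \cite{maurey,donahue} approximates convex combinations in spaces of nontrivial type, but it does not interpolate. We correct its error exactly with a few neurons chosen by volume sampling, a tool from column selection and optimal design \cite{avron,derezinski,nikolov}. Our upper bound for Hilbert outputs is essentially the known rounding bound for A-optimal designs \cite{nikolov}. For continuous outputs, we use an idea from the work of Reis and Rothvoss \cite{reis} on zonotopes. In Banach space theory, the length of exactly optimal nuclear representations was studied in \cite{pelczynski}, and exponents like those in Table \ref{tab:widths} occur for embeddings of subspaces of $L^q$ and for summing norms \cite{blm,johnson}. To our knowledge, the two bounds in \eqref{eq:main}, the counting argument behind the lower one, and the resulting characterization are new.

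\subsection{Contributions}
\begin{itemize}
\item We prove a representer theorem for fully observed Banach-valued outputs, together with a lower bound for every output space. For spaces of nontrivial type, these determine $\rho_\U(N,k)$ up to constants for all $k\ge3N$.
\item We characterize linear width by type 2 and compute the growth exponent of the width for every space of nontrivial type. For every infinite-dimensional output space, $(1+o(1))N$ neurons force an unbounded loss.
\item We find the sharp dependence on the accuracy for Hilbert outputs. As a consequence, linear width is enough for near-optimal weight decay at every depth.
\item We show that the polynomial and exponential lower bounds occur for the standard ReLU kernel. In the DeepONet space of \cite{dummer}, the dependence on the output mesh cannot be removed short of an exponential dependence on $N$.
\end{itemize}

\subsection{Paper outline}
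Section \ref{sec:setting} restricts the integral vv-RKBS to finite data and recalls type and cotype. Section \ref{sec:main} proves \eqref{eq:main} and the characterization. Section \ref{sec:special} treats Hilbert outputs and continuous outputs. Section \ref{sec:networks} applies the results to deep networks, hypernetworks, and DeepONets. Appendix \ref{sec:notation} collects the notation, and Appendix \ref{sec:additional} contains two auxiliary constructions.

\section{Integral vv-RKBS on finite data}\label{sec:setting}
All Banach spaces are real and nonzero. We write $|\cdot|$ for Euclidean norms and $p'=p/(p-1)$. The letters $c$ and $C$ denote positive constants, which are absolute unless stated otherwise.

\subsection{Sparsity ratio and width}
\begin{definition}[Integral vv-RKBS \cite{bartolucci2024,dummer}]
Let $X$ and $\Omega$ be locally compact Hausdorff spaces, $\phi\in C_0(X\times\Omega)$, and $\U$ a Banach space. The space $\B$ consists of the functions \eqref{eq:integral} with $\mu$ a regular $\U$-valued Borel measure of finite variation. The norm $\|f\|_\B$ is the infimum of $|\mu|(\Omega)$ over all such representations. A \emph{network with $k$ neurons} is an expression $\sum_{j=1}^k\phi(\cdot,w_j)v_j$, and its \emph{cost} is $\sum_j\|v_j\|$.
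\end{definition}

Fix inputs $x_1,\dots,x_N\in X$. A neuron is seen by the data only through the vector $\varphi(w)=(\phi(x_n,w))_{n=1}^N$. We call the bounded set $\D=\varphi(\Omega)\subset\R^N$ the \emph{dictionary} and its elements \emph{atoms}. The values of a function at the inputs form an element of $\U^N=\R^N\otimes\U$.

\begin{definition}[Sparsity ratio and width]
For a bounded set $\D\subset\R^N$ and $y\in\spn(\D)\otimes\U$, let
\begin{equation}
\|y\|_{\D,k}=\inf\Big\{\sum_{j=1}^k\|v_j\| \ \Big|\ y=\sum_{j=1}^k a_j\otimes v_j,\ a_j\in\D\Big\},\qquad \|y\|_\D=\inf_k\|y\|_{\D,k}.
\end{equation}
For $k\ge N$ and $\eps>0$, the \emph{sparsity ratio} and the \emph{width} of $\U$ are
\begin{equation}
\rho_\U(N,k)=\sup_{\D,\ y\ne0}\frac{\|y\|_{\D,k}}{\|y\|_\D},\qquad
\kappa_\U(N,\eps)=\min\{k\ge N\mid \rho_\U(N,k)\le1+\eps\}.
\end{equation}
\end{definition}

The next lemma connects these quantities with the vv-RKBS.

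\begin{lemma}[Minimum norm interpolation]\label{lem:finite}
For $\D=\varphi(\Omega)$, we have $\|y\|_\D=\inf\{\|f\|_\B\mid f(x_n)=y_n\text{ for all }n\}$.
\end{lemma}
\begin{proof}
The norm of a network is at most its cost, which gives one inequality. For the other, let $y=\int\varphi\otimes d\mu$. Choose a basis $(b_l)$ of $\spn\D$ consisting of atoms and write $\varphi=\sum_l\alpha_lb_l$, with $\alpha_l$ bounded and continuous. Partition $\Omega$ into finitely many Borel sets $\Omega_i\ni w_i$ on which every $\alpha_l$ oscillates by at most $\delta$. Then
\[
y=\sum_i\varphi(w_i)\otimes\mu(\Omega_i)+\sum_lb_l\otimes\sum_i\int_{\Omega_i}\big(\alpha_l-\alpha_l(w_i)\big)\,d\mu .
\]
This representation costs at most $(1+N\delta)|\mu|(\Omega)$, and $\delta>0$ is arbitrary.
\end{proof}

In particular, for any loss $\mathcal L\colon\U^N\to[0,\infty]$ and any $\lambda\ge0$,
\begin{equation}\label{eq:learning}
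\inf_{f\text{ with $k$ neurons}}\Big(\mathcal L\big((f(x_n))_n\big)+\lambda\,\mathrm{cost}(f)\Big)\le\rho_\U(N,k)\,\inf_{f\in\B}\Big(\mathcal L\big((f(x_n))_n\big)+\lambda\|f\|_\B\Big).
\end{equation}
Bounds on $\rho_\U$ are thus representer theorems for arbitrary supervised learning problems.

\begin{remark}\label{rem:finite}
The supremum defining $\rho_\U$ can be restricted to finite dictionaries, by keeping only the atoms of a nearly optimal representation. Every finite $\D$ comes from an integral vv-RKBS in which cost and norm agree. Indeed, take $\Omega=\D$ and $X=\{1,\dots,N\}\sqcup\D$, with $\phi(n,a)=a_n$ and $\phi(a',a)=\mathbf 1_{a'=a}$. Then every function has a unique representing measure. Hence $\rho_\U$ is also the worst-case ratio when networks are measured in the norm of $\B$.
\end{remark}

\begin{remark}\label{rem:quotient}
If $\V$ is a quotient of $\U$, then $\rho_\V\le\rho_\U$. To see this, lift the coefficients of a representation to $\U$ with nearly the same norms, reduce the number of terms there, and map back. This applies to $\V=F^*$ for every finite-dimensional subspace $F\subset\U^*$.
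\end{remark}

\subsection{Type and cotype}
Let $\gamma_i$ be independent standard Gaussians and $\eta_i$ independent random signs.

\begin{definition}[Type and cotype constants]
The numbers $T_k(\U)$ and $C_k(\U)$ are the least constants such that, for all $u_1,\dots,u_k\in\U$,
\begin{equation}
C_k(\U)^{-2}\sum_{i=1}^k\|u_i\|^2\le\E\Big\|\sum_{i=1}^k\gamma_iu_i\Big\|^2\le T_k(\U)^2\sum_{i=1}^k\|u_i\|^2 .
\end{equation}
The space has \emph{type} $p\in[1,2]$, with constant $\mathsf t_p$, if $(\E\|\sum\gamma_iu_i\|^2)^{1/2}\le\mathsf t_p(\sum\|u_i\|^p)^{1/p}$ for all finite sequences. Let $p_\U$ be the supremum of its types. The type is \emph{nontrivial} if $p_\U>1$.
\end{definition}

Type 2 means that the nondecreasing sequence $T_k(\U)$ is bounded. Type $p$ implies $T_k(\U)\le\mathsf t_pk^{1/p-1/2}$. For $p<\infty$, the space $L^p$ has type $\min(p,2)$. We use the following classical results; see also \cite{ledoux,milman,tomczak}.
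\begin{enumerate}
\item[(F1)] \emph{Contraction and comparison.} We have $\E\|\sum\eta_i\alpha_iu_i\|\le\max_i|\alpha_i|\,\E\|\sum\eta_iu_i\|$, and the same holds with $\gamma_i$ in place of $\eta_i$. Moreover, $\E\|\sum\eta_iu_i\|\le\sqrt{\pi/2}\,\E\|\sum\gamma_iu_i\|$.
\item[(F2)] \emph{Dvoretzky and Maurey--Pisier \cite{maureypisier}.} For all $m$ and $\delta>0$, an infinite-dimensional space $\U$ contains $(1+\delta)$-isomorphic copies of $\ell_2^m$ and of $\ell_{p_\U}^m$.
\item[(F3)] \emph{Pisier \cite{pisier}.} A space of nontrivial type is $K$-convex. Consequently, there is $K=K(\U)<\infty$ such that $T_k(\U)\le K\,C_k(\U^*)$ for all $k$.
\end{enumerate}

\section{Representer theorems for Banach-valued outputs}\label{sec:main}
We first prove the two inequalities in \eqref{eq:main} and then combine them.

\subsection{Upper bound}\label{sec:upper}
By homogeneity, an upper bound on $\rho_\U(N,k)$ follows from the same bound on $\|y\|_{\D,k}$ for all
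\begin{equation}\label{eq:normal}
y=\sum_i\lambda_i\,a_i\otimes u_i=\E[a\otimes u],\qquad \lambda_i>0,\quad\sum_i\lambda_i=1,\quad a_i\in\D\setminus\{0\},\quad\|u_i\|=1 .
\end{equation}
Here the sum is finite and the random pair $(a,u)$ equals $(a_i,u_i)$ with probability $\lambda_i$. Let $E$ be the span of the $a_i$ and $n=\dim E\le N$. We give $E$ the inner product for which $\E\ip az^2=|z|^2$ for all $z\in E$. We identify $a\otimes u$ with the operator $z\mapsto\ip azu$ from $E$ to $\U$.

The following lemma is the basic inequality of volume sampling \cite{avron,derezinski,nikolov}. We include its short proof.

\begin{lemma}[A small spanning set of atoms]\label{lem:volume}
Let $r\ge n$ and let $H$ be positive semi-definite on $E$. There are $b_1,\dots,b_r\in\{a_i\}$ such that $A=\sum_jb_j\otimes b_j$ is invertible and
\begin{equation}
\tr(HA^{-1})\le\frac{\tr H}{r-n+1}.
\end{equation}
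Moreover, every operator $e\colon E\to\U$ satisfies $e=\sum_jb_j\otimes e(A^{-1}b_j)$.
\end{lemma}
\begin{proof}
Let the $b_j$ be independent copies of $a$. Expanding the determinant gives $\E\det(b_1,\dots,b_n)^2=n!$, so $\E\det A=r!/(r-n)!$ by the Cauchy--Binet formula. For a unit vector $z$, the number $\ip{\adj(A)z}z$ is the determinant of the compression of $A$ to $z^\perp$. By the same computation, its mean is $r!/(r-n+1)!$. Therefore
\[
\E\tr(H\adj A)=\frac{\tr H}{r-n+1}\,\E\det A .
\]
Outcomes with $\det A=0$ contribute a nonnegative amount on the left and nothing on the right. Hence some outcome with $\det A>0$ satisfies the claimed inequality. The last statement follows from $z=\sum_j\ip{b_j}zA^{-1}b_j$.
\end{proof}

\begin{theorem}[Dimension-free representer theorem]\label{thm:upper}
For every Banach space $\U$ and all $k\ge3N$,
\begin{equation}
\rho_\U(N,k)\le1+7\,T_k(\U)\sqrt{N/k}.
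\end{equation}
In particular, let $\U$ have type $p>1$ and let $0<\eps\le1$. For every $f\in\B$, there is a network with $\lceil(8\mathsf t_p\sqrt N/\eps)^{p'}\rceil$ neurons that agrees with $f$ at $x_1,\dots,x_N$ and has cost at most $(1+\eps)\|f\|_\B$.
\end{theorem}
\begin{proof}
Let $y$ be as in \eqref{eq:normal}. Apply Lemma \ref{lem:volume} with $r=2n$ and $H=\Id$. The vectors $z_j=A^{-1}b_j$ satisfy $\sum_j|z_j|^2=\tr A^{-1}\le1$, so $\sum_j|z_j|\le\sqrt{2N}$.

Next, draw $s=k-2N$ independent copies $(a^l,u^l)$ of $(a,u)$, and let $e=y-\frac1s\sum_la^l\otimes u^l$. For fixed $z\in E$, symmetrization and (F1) give
\[
\E\|e(z)\|\le\frac{\sqrt{2\pi}}s\,\E\Big\|\sum_{l=1}^s\gamma_l\ip{a^l}zu^l\Big\|\le\frac{\sqrt{2\pi}}s\,T_k(\U)\Big(\E\sum_{l=1}^s\ip{a^l}z^2\Big)^{1/2}=\sqrt{2\pi}\,T_k(\U)\frac{|z|}{\sqrt s}.
\]
For every outcome, we have the exact identity
\[
y=\frac1s\sum_{l=1}^sa^l\otimes u^l+\sum_{j=1}^{2n}b_j\otimes e(z_j).
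\]
It has at most $k$ terms, and its expected cost is at most $1+2\sqrt\pi\,T_k(\U)\sqrt{N/s}$. Since $s\ge k/3$ and $2\sqrt{3\pi}<7$, the first claim follows. The second follows from Lemma \ref{lem:finite} and $T_k(\U)\le\mathsf t_pk^{1/p-1/2}$.
\end{proof}

\subsection{Lower bound}
A narrow network may choose its neurons after seeing the labels and may use arbitrary output weights. To handle this freedom, we consider $2^m$ label sets at once. There are far fewer ways to choose the neurons and the approximate sizes of their weights, so one such choice must serve many label sets. We show that this makes the weights large.

\begin{lemma}[Counting bound]\label{lem:count}
Let $k\ge N$ and $m=100k$. Let $a_1,\dots,a_m\in\R^N$ be unit vectors with $|\ip{a_i}{a_j}|\le\tau$ for $i\ne j$. Let $u_1^*,\dots,u_m^*\in\U^*$ be unit vectors, and put $G=\E\|\sum_i\eta_iu_i^*\|$. Then
\begin{equation}
\rho_\U(N,k)\ge\frac1{12\,\tau G}.
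\end{equation}
\end{lemma}
\begin{proof}
Write $\rho=\rho_\U(N,k)\ge1$ and fix $R>2\rho$. Take $\D=\{a_1,\dots,a_m\}$ and choose $u_i\in\U$ with $\|u_i\|\le2$ and $\ip{u_i^*}{u_i}=1$. For $\theta\in\{\pm1\}^m$, the tensor $\sum_j\theta_ja_j\otimes u_j$ has $\D$-norm at most $2m$. Hence there are $v_1^\theta,\dots,v_m^\theta\in\U$, at most $k$ of them nonzero, such that
\begin{equation}\label{eq:kernel}
\sum_{j=1}^m\|v_j^\theta\|\le Rm,\qquad\sum_{j=1}^ma_j\otimes h_j^\theta=0,\quad\text{where } h_j^\theta=v_j^\theta-\theta_ju_j .
\end{equation}

\underline{\textbf{Many labels share one profile:}}
The nonnegative integers $t_j^\theta=\lceil k\|v_j^\theta\|/(Rm)\rceil$ have sum at most $2k$. The number of possible vectors $t^\theta$ is therefore at most
\[
\binom{m+2k}{2k}\le(51e)^{2k}\le e^{m/10}.
\]
So there is a set $\Sigma\subset\{\pm1\}^m$ with $|\Sigma|\ge2^me^{-m/10}$ on which $t^\theta$ equals a fixed vector $t$. Let $S$ be the support of $t$, so that $|S|\le k$. For all $\theta\in\Sigma$, we have $v_j^\theta=0$ outside $S$, and
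\[
\|h_j^\theta\|\le r_j\coloneqq2+Rmt_j/k,\qquad\sum_jr_j\le2m(1+R).
\]

\underline{\textbf{The set $\Sigma$ correlates weakly with random signs:}}
Let $\theta\in\Sigma$ and $i\notin S$. Applying the functional $a_i\otimes u_i^*$ to the identity in \eqref{eq:kernel} gives
\[
\theta_i=\sum_{j\ne i}\ip{a_i}{a_j}\ip{u_i^*}{h_j^\theta}.
\]
Multiply by $\eta_i$, sum over $i\notin S$, and exchange the sums. By (F1),
\begin{equation}\label{eq:weak}
\E\max_{\theta\in\Sigma}\sum_{i\notin S}\eta_i\theta_i\le\sum_{j=1}^mr_j\,\E\Big\|\sum_{i\notin S,\ i\ne j}\eta_i\ip{a_i}{a_j}u_i^*\Big\|\le2m(1+R)\,\tau G .
\end{equation}

\underline{\textbf{A large set correlates strongly with random signs:}}
Let $\Delta$ be the Hamming distance from $\eta$ to $\Sigma$. The bounded differences inequality \cite{mcdiarmid} gives
\[
e^{-m/10}\le\mathbb P(\Delta=0)\le\exp\big(-2(\E\Delta)^2/m\big),
\]
so $\E\Delta\le m/\sqrt{20}$. The left-hand side of \eqref{eq:weak} is thus at least $m-2\E\Delta-k\ge m/2$.

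Combining the two estimates yields $4(1+R)\tau G\ge1$. Let $R\downarrow2\rho$ and use $1+2\rho\le3\rho$.
\end{proof}

\begin{theorem}[Lower bound for every output space]\label{thm:lower}
For every Banach space $\U$ and all $k\ge N\ge2$,
\begin{equation}
\rho_\U(N,k)\ge c\,\frac{\log N}{\log k}\,C_k(\U^*)\sqrt{N/k}.
\end{equation}
\end{theorem}
\begin{proof}
Let $m=100k$. Choose at most $k$ nonzero vectors $\xi_i\in\U^*$ with
\[
\sum_i\|\xi_i\|^2=1,\qquad\E\Big\|\sum_i\gamma_i\xi_i\Big\|\le\frac2{C_k(\U^*)}.
\]
Form a list in which $\xi_i/\|\xi_i\|$ appears $n_i=\lfloor2m\|\xi_i\|^2\rfloor$ times. It has at least $2m-k\ge m$ entries. The Gaussian sum over this list has the law of $\sum_i\gamma_i\sqrt{n_i}\,\xi_i/\|\xi_i\|$, and $\sqrt{n_i}/\|\xi_i\|\le\sqrt{2m}$. Let $u_1^*,\dots,u_m^*$ be the first $m$ entries. By (F1), they satisfy $G\le2\sqrt{\pi m}/C_k(\U^*)$.

Lemma \ref{lem:weil} provides $m$ unit vectors in $\R^N$ with $\tau\le CN^{-1/2}\log k/\log N$. Now apply Lemma \ref{lem:count}.
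\end{proof}

\subsection{Characterization of the output spaces}
We say that a space \emph{contains $\ell_\infty^m$ uniformly} if it contains a $2$-isomorphic copy of $\ell_\infty^m$ for every $m$.

\begin{theorem}[Linear, polynomial, and exponential width]\label{thm:classification}
Let $\U$ be an infinite-dimensional Banach space and fix any $\eps>0$. The implied constants may depend on $\U$ and $\eps$.
\begin{enumerate}
\item If $\U$ has nontrivial type, then for all $k\ge3N\ge6$,
\begin{equation}\label{eq:sharp}
\rho_\U(N,k)\asymp1+T_k(\U)\sqrt{N/k}.
\end{equation}
In this case, $\kappa_\U(N,\eps)=O(N)$ if and only if $\U$ has type 2. Moreover,
\begin{equation}
\lim_{N\to\infty}\frac{\log\kappa_\U(N,\eps)}{\log N}=\frac{p_\U}{2(p_\U-1)} .
\end{equation}
\item If $\U^*$ contains $\ell_\infty^m$ uniformly, then $\log\kappa_\U(N,\eps)\asymp N$ as $N\to\infty$.
\item Without any further assumption, $\U$ has type 2 if and only if $\sup_\V\kappa_\V(N,\eps)=O(N)$, where the supremum is over the closed subspaces $\V\subset\U$.
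\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(1)} Let $\U$ have type $p>1$. The upper bound in \eqref{eq:sharp} is Theorem \ref{thm:upper}. If $k\le N^{p'}$, then $\log N/\log k\ge1/p'$, and the lower bound follows from Theorem \ref{thm:lower}, (F3), and $\rho_\U\ge1$. If $k>N^{p'}$, the right-hand side of \eqref{eq:sharp} is at most $1+\mathsf t_p$, and $\rho_\U\ge1$ suffices.

Type 2 gives linear width by Theorem \ref{thm:upper}. Conversely, suppose that $\kappa_\U(N,\eps)\le DN$ for all $N$, with an integer $D\ge3$. By \eqref{eq:sharp}, the numbers $T_{DN}(\U)$ are bounded, so $\U$ has type 2.

For every $1<p<p_\U$, Theorem \ref{thm:upper} gives $\kappa_\U(N,\eps)=O(N^{p'/2})$. On the other hand, (F2) gives $T_k(\U)\ge ck^{1/p_\U-1/2}$. Applying \eqref{eq:sharp} with $k=3\kappa_\U(N,\eps)$ shows that $\kappa_\U(N,\eps)$ is at least a constant times $N^{p_\U'/2}$. This proves the formula for the limit.

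\textbf{(2)} For every $m$, there are unit vectors $u_1^*,\dots,u_m^*$ with $G\le2$. Put $\tau=1/(25(1+\eps))$. Two independent uniform vectors in $\{\pm N^{-1/2}\}^N$ have inner product larger than $\tau$ in absolute value with probability at most $2e^{-\tau^2N/2}$. By a union bound, the vectors $a_i$ in Lemma \ref{lem:count} exist whenever $100k\le e^{\tau^2N/4}$. For such $k$, that lemma gives $\rho_\U(N,k)>1+\eps$.

The exponential upper bound holds for every $\U$. Let $\D$ be finite, let $P$ be its absolutely convex hull, and put $\delta=\eps/(1+\eps)$. A maximal subset $\D'\subset\D$ that is $\delta$-separated in the norm with unit ball $P$ has at most $(1+2/\delta)^N$ elements. Its absolutely convex hull $P'$ satisfies $P\subset P'+\delta P$, and hence $P\subset(1+\eps)P'$. Replacing each atom by a combination of atoms from $\D'$ increases the cost by a factor of at most $1+\eps$.

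\textbf{(3)} If $\U$ has type 2, use Theorem \ref{thm:upper} and $T_k(\V)\le T_k(\U)$. If $\U$ has nontrivial type but not type 2, use (1). If $p_\U=1$, then by (F2) there are subspaces $\V$ whose duals are $2$-isomorphic to $\ell_\infty^m$, for arbitrarily large $m$. The proof of (2) then shows that the supremum is exponential.
\end{proof}

\begin{remark}
For an infinite-dimensional $L^p$ space with $1<p\le2$, we have $T_k\asymp k^{1/p-1/2}$. Thus \eqref{eq:sharp} gives $\kappa_{L^p}(N,\eps)\asymp N^{p'/2}$, without logarithmic factors. For $2\le p<\infty$, the width is linear. Part (2) applies to $L^1$ and to spaces of measures. Since $\eps$ may be arbitrarily large, the lower bounds rule out every constant loss factor.
\end{remark}

\section{Hilbert-valued and continuous outputs}\label{sec:special}
Two kinds of outputs deserve a closer look. For Hilbert spaces, we can find the dependence on $\eps$. Spaces of continuous functions have trivial type, so the two bounds in \eqref{eq:main} do not decide their width.

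\subsection{Hilbert spaces}
\begin{theorem}[Representer theorem for Hilbert outputs]\label{thm:hilbert}
Let $\U$ be a Hilbert space and $k\ge N$. If $y$ has a representation of cost $\Gamma$, then $y=\sum_{j=1}^kb_j\otimes v_j$, where the $b_j$ are atoms of that representation and
\begin{equation}\label{eq:squares}
\sum_{j=1}^k\|v_j\|^2\le\frac{\Gamma^2}{k-N+1}.
\end{equation}
In particular, $\rho_\U(N,k)\le\sqrt{k/(k-N+1)}$.
\end{theorem}
\begin{proof}
We may assume \eqref{eq:normal}. The coordinates of $a$ in an orthonormal basis of $E$ are orthonormal random variables. Bessel's inequality therefore gives $\tr(y^*y)\le\E\|u\|^2=1$. Apply Lemma \ref{lem:volume} with $r=k$ and $H=y^*y$, and put $v_j=y(A^{-1}b_j)$. Then $\sum_j\|v_j\|^2=\tr(HA^{-1})$, which proves \eqref{eq:squares}. The last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

To show that this is sharp, we need a quantitative form of the complete bipartite graph example used by Jacot et al.\ \cite{jacot}.

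\begin{lemma}[Price of a sparse nonnegative representation]\label{lem:graph}
Let $\U=\R^h\times\R^h$ be Euclidean, and let $\D_0$ be the set of nonnegative vectors in its unit ball. Put $e_{ij}=(e_i,e_j)/\sqrt2$ and $y=h^{-2}\sum_{i,j=1}^he_{ij}\otimes e_{ij}$. Then $\|y\|_{\D_0}=1$, and $\|y\|_{\D_0,k}\ge1+c/h$ for $k\le h^2/2$.
\end{lemma}
\begin{proof}
The given representation has cost $1$, and every representation costs at least $\tr y=1$. As a matrix, $y$ is positive semi-definite with operator norm $1/h$.

Let $y=\sum_{l=1}^kz_l\otimes v_l$ with $z_l=(z_l',z_l'')\in\D_0$. For each $l$, choose a pair $(i,j)$ indexing a largest coordinate of $z_l'$ and a largest coordinate of $z_l''$. Let $S$ be the set of these pairs. For $z=(z',z'')$, write $\alpha=\sum_iz_i'$ and $\beta=\sum_jz_j''$, and define the quadratic form
\[
\ip{Mz}z=\frac23\sum_{(i,j)\notin S}z_i'z_j''-(\alpha^2-|z'|^2)-(\beta^2-|z''|^2)-(\alpha-\beta)^2 .
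\]
We claim that it is nonpositive at every $z=z_l$. Put $s=\alpha-\max_iz_i'$ and $t=\beta-\max_jz_j''$. Then $\alpha^2-|z'|^2\ge\alpha s$ and $\beta^2-|z''|^2\ge\beta t$. Since $(t-s)^2\le\alpha s+\beta t$, we also have
\[
\sum_{(i,j)\notin S}z_i'z_j''\le\alpha t+\beta s=\alpha s+\beta t+(\alpha-\beta)(t-s)\le\tfrac32(\alpha s+\beta t)+\tfrac12(\alpha-\beta)^2 .
\]
This proves the claim.

At $e_{ij}$, the form equals $1/3$ if $(i,j)\notin S$ and $0$ otherwise. Hence $\tr(My)\ge1/6$. The entries of the symmetric matrix $M$ are at most $2$ in absolute value, so $\|M\|_F\le4h$ and $\tr(M^2y)\le16h$. Let $\delta=1/(192h)$ and $g=(\Id+\delta M)^{1/2}$. Then $|gz_l|\le1$ for all $l$. Using $\sqrt{1+x}\ge1+x/2-x^2/2$ for $x\ge-1$, we obtain
\[
\sum_l|v_l|\ge\sum_l\ip{gz_l}{v_l}=\tr(gy)\ge1+\frac\delta{12}-8h\delta^2=1+\frac\delta{24}.\qedhere
\]
\end{proof}

\begin{theorem}[No output space improves on the Hilbert bounds]\label{thm:universal}
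For every infinite-dimensional Banach space $\U$,
\begin{align}
\rho_\U(N,k)&\ge1+c\,N/k&&\text{for }N\le k\le N^2/64,\label{eq:far}\\
\rho_\U(N,k)&\ge c\,\Big(\frac N{k-N+\sqrt N}\Big)^{1/2}&&\text{for }k\ge N.\label{eq:near}
\end{align}
In particular, $\rho_\U(N,N)\ge cN^{1/4}$.
\end{theorem}
\begin{proof}
By Remark \ref{rem:quotient} and Dvoretzky's theorem in $\U^*$, it suffices to give examples with finite-dimensional Euclidean outputs.

\underline{\textbf{Proof of \eqref{eq:far}:}}
Let $h=\lceil16k/N\rceil$ and $r=\lfloor N/(2h)\rfloor$. Then $2h\le N$, so $r\ge N/(4h)$ and $k\le rh^2/4$. Place $r$ copies of the dictionary and labels of Lemma \ref{lem:graph} on disjoint blocks of coordinates of $\R^N$. The resulting labels have norm $r$ for the union of the dictionaries. Any representation splits into representations of the blocks. If it has $k$ terms, at least half of the blocks receive at most $h^2/2$ terms. Its cost is then at least $r(1+c/(2h))$.

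\underline{\textbf{Proof of \eqref{eq:near}:}}
Since $\rho_\U\ge1$ and $\rho_\U$ is nonincreasing in $k$, we may assume that $N$ is large and that $k=N+s$ with $\sqrt N\le s\le N/3$. Let $\D$ consist of $4N$ independent centered Gaussian vectors $a_i$ with covariance $\Id/N$, and let $A=\sum_ia_i\otimes a_i$. With probability at least $1-e^{-N/8}$, we have $A\succeq\Id/4$ \cite{davidson}. In that case, the representation $\Id=\sum_ia_i\otimes A^{-1}a_i$ gives
\[
\|\Id\|_\D\le\sqrt{4N\tr A^{-1}}\le4N .
\]
For disjoint index sets $I,J$ with $|I|=N-s$ and $|J|=2s$, let $P_I$ be the orthogonal projection onto $\{a_i\mid i\in I\}^\perp$. It has rank $s$ almost surely, and $N\sum_{j\in J}|P_Ia_j|^2$ has the $\chi^2$ distribution with $2s^2$ degrees of freedom. There are at most $3^{4N}$ pairs $(I,J)$, and $\mathbb P(\chi_D^2\ge2D+3x)\le e^{-x}$ \cite{laurent}. Taking $x=5N$, we can fix an outcome for which $A\succeq\Id/4$ and
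\[
\sum_{j\in J}|P_Ia_j|^2\le19s^2/N\qquad\text{for all such }I,J .
\]
Now let $\Id=\sum_{j\in S}a_j\otimes v_j$ have cost $\Gamma$, where $|S|=N+s$ after adding zero terms if necessary. Let $J\subset S$ index the $2s$ shortest vectors $v_j$, and put $I=S\setminus J$. Then $|v_j|\le2\Gamma/N$ on $J$, so
\[
s=\tr P_I=\sum_{j\in J}\ip{P_Ia_j}{v_j}\le\frac{2\Gamma}N\sqrt{2s}\,\sqrt{19s^2/N}.
\]
Thus $\Gamma\ge cN\sqrt{N/s}$, as required.
\end{proof}

For a Hilbert space, Theorems \ref{thm:hilbert} and \ref{thm:universal} determine $\rho_\U(N,k)-1$ up to absolute constants throughout the range $N+\sqrt N\le k\le N^2/64$. They also give the first row of Table \ref{tab:widths}.

\subsection{Spaces of continuous functions}
For the supremum norm, the problem reduces to enclosing a zonotope, that is, a sum of segments, in another one with few segments. Talagrand's theorem \cite{talagrand} achieves this with a logarithmic loss, which Reis and Rothvoss \cite{reis} recently removed. We credit to their work the idea of tracking the volume of a Minkowski difference. Only a one-sided statement is needed here, and we prove it in full.

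\begin{theorem}[Representer theorem for continuous outputs]\label{thm:continuous}
Suppose that $\U^*$ embeds isometrically into an $L^1$ space, as is the case for $\U=C(D)$ with $D$ compact Hausdorff and for $\U=L^\infty$. Then $\kappa_\U(N,\eps)\le CN\eps^{-2}\log(2/\eps)$ for $0<\eps\le1$.
\end{theorem}
\begin{proof}
Assume \eqref{eq:normal}. For nonnegative weights $t=(t_i)$, let $Z_t=\sum_it_i[-a_i,a_i]\subset E$. Write $P\ominus Q=\{z\mid z+Q\subset P\}$, and put $L_t=Z_t\ominus Z_\lambda$. The set $L_t$ is convex and symmetric, so it is nonempty only if $Z_\lambda\subset Z_t$.

We first show that $\vol L_t$ is convex in each $t_i$. Fix the other weights and an upper bound $t_i^*$, and let $L^*$ be the set obtained for $t_i=t_i^*$. The cancellation law for compact convex sets gives $L_t=L^*\ominus(t_i^*-t_i)[-a_i,a_i]$ for $t_i\le t_i^*$. If $\ell(z)$ is the length of the chord of $L^*$ above $z\in a_i^\perp$, then
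\[
\vol L_t=\int_{a_i^\perp}\big(\ell(z)-2(t_i^*-t_i)|a_i|\big)_+\,dz,
\]
which is convex in $t_i$.

Let $\delta=\eps/4$ and $s=4N\delta^{-2}\log(2/\delta)$. Take $t_i=\xi_i/s$, where the $\xi_i$ are independent Poisson variables with means $(1+\delta)s\lambda_i$. Jensen's inequality in each coordinate gives
\begin{equation}\label{eq:jensen}
\E\vol L_t\ge\vol L_{(1+\delta)\lambda}=\delta^n\vol Z_\lambda .
\end{equation}
On the other hand, the volume formula for zonotopes gives
\[
\vol L_t\le\vol Z_t=2^n\sum_{|I|=n}|\det(a_i)_{i\in I}|\prod_{i\in I}t_i .
\]
Put $\Xi=\sum_i\xi_i$ and $k_0=n+(1+\delta)^2s$. We use the Poisson identity $\E[\xi F(\xi)]=\E\xi\cdot\E F(\xi+1)$ for each $i\in I$, followed by the Chernoff bound. This yields
\[
\E\big[\vol L_t\,\mathbf 1_{\Xi>k_0}\big]\le(1+\delta)^n\vol Z_\lambda\;\mathbb P(\Xi+n>k_0)\le2^ne^{-\delta^2s/3}\vol Z_\lambda<\delta^n\vol Z_\lambda .
\]
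By \eqref{eq:jensen}, some outcome has both $\Xi\le k_0$ and $Z_\lambda\subset Z_t$. Its support $S$ has at most $k_0$ elements, the atoms indexed by $S$ span $E$, and $\sum_it_i\le k_0/s\le1+\eps$.

The inclusion of zonotopes says that $\sum_i\lambda_i|g(a_i)|\le\sum_it_i|g(a_i)|$ for every linear $g\colon E\to\R$. By integration, the same holds with norms for linear maps into $L^1$, and hence for $g\colon E\to\U^*$. Finally, the Hahn--Banach theorem shows that the infimal cost of representing $y$ with the atoms in $S$ is
\[
\sup\Big\{\sum_i\lambda_i\ip{g(a_i)}{u_i}\ \Big|\ g\colon E\to\U^*\text{ linear},\ \max_{i\in S}\|g(a_i)\|\le1\Big\}\le\sum_it_i\le1+\eps.\qedhere
\]
\end{proof}

This shows that the assumption of nontrivial type cannot be dropped from part (1) of Theorem \ref{thm:classification}.

\section{Deep networks, hypernetworks, and DeepONets}\label{sec:networks}
Throughout this section, $\sigma(t)=\max(t,0)$.

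\subsection{Deep networks with weight decay}
Every hidden layer of a deep network is a shallow network with Euclidean outputs. Theorem \ref{thm:hilbert} can therefore be applied layer by layer, and the losses turn out not to accumulate.

Consider a network with $h_0=x$, hidden layers $h_l=\sigma(W_lh_{l-1}+b_l)$ for $l=1,\dots,L$, and output $W_{L+1}h_L+b_{L+1}$ in a Hilbert space. Its \emph{weight decay} is $\sum_{l=1}^{L+1}c_l$, where $c_l=\|W_l\|_F^2+\|b_l\|^2$.

\begin{theorem}[Representer theorem for deep networks]\label{thm:deep}
Let $k\ge N$. For every such network, there is a network of the same depth with at most $k$ neurons in each hidden layer and the same outputs at $x_1,\dots,x_N$, whose weight decay is at most $k/(k-N+1)$ times as large.
\end{theorem}
\begin{proof}
Fix a hidden layer $l$. Let $r_i$ be the rows of $(W_l,b_l)$ and $o_i$ the columns of $W_{l+1}$. Neurons with $r_i=0$ can be discarded. Let $a_i\in\R^N$ be the activations on the data of a neuron with row $r_i/|r_i|$. By homogeneity of $\sigma$, the values of $W_{l+1}h_l$ on the data are
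\[
y=\sum_ia_i\otimes|r_i|o_i,\qquad\text{with}\qquad\sum_i|r_i|\,\|o_i\|\le\sqrt{c_l}\,\|W_{l+1}\|_F .
\]
If $y=0$, replace the layer by one neuron with zero weights. Otherwise, Theorem \ref{thm:hilbert} selects $k$ of the atoms, with coefficients $v_j$. Give the corresponding neurons rows of length $\sqrt{c_l/k}$ in their original directions, and outgoing columns $\sqrt{k/c_l}\,v_j$. This preserves $y$ and $c_l$. By \eqref{eq:squares}, it multiplies $c_{l+1}$ by at most $k/(k-N+1)$.

Perform this step for $l=1,\dots,L$ in order. Each $c_l$ increases at most once, namely in step $l-1$.
\end{proof}

As in \eqref{eq:learning}, it follows that width $k\ge N(1+1/\eps)$ brings any nonnegative training loss plus weight decay within a factor $1+\eps$ of its infimum over all widths. The bound is independent of the depth and of the input and output dimensions.

\begin{remark}
The construction keeps zero biases equal to zero, so it also applies to networks without biases. In that class, the factor $1+O(N/k)$ cannot be improved in order. Take one hidden layer, the inputs $e_1,\dots,e_N$ with $N=2h$, and the labels of Lemma \ref{lem:graph}. Rows of length at most one give exactly the dictionary $\D_0$. Since $|r|^2+|o|^2\ge2|r||o|$, with equality after rescaling, the infimal weight decay at width $k$ is $2\|y\|_{\D_0,k}$. For $k=\lfloor N^2/8\rfloor$, this exceeds the optimum by a factor of at least $1+cN/k$.
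\end{remark}

\subsection{ReLU hypernetworks and DeepONets}
The lower bounds of Section \ref{sec:main} use dictionaries designed for the purpose. We now show that the polynomial and exponential orders in Table \ref{tab:widths} already occur for ReLU. Let $\B_n(\U)$ be the integral vv-RKBS on the closed unit ball of $\R^n$ with
\begin{equation}
\phi(x,(\omega,b))=\sigma(\ip\omega x+b),\qquad|\omega|^2+b^2=1 .
\end{equation}
We use the $N=2n$ inputs $\pm e_1,\dots,\pm e_n$. We also allow a larger class of competitors, namely
\begin{equation}\label{eq:deeponet}
F=\sum_{j=1}^kg_j(\cdot)\,v_j,\qquad g_j\in\B_n(\R),\quad v_j\in\U,\qquad\text{with cost }\sum_{j=1}^k\|g_j\|\,\|v_j\| .
\end{equation}
This is the form of a DeepONet \cite{lu} with $k$ basis functions $v_j$ and coefficient networks $g_j$ of unlimited width.

\begin{theorem}[Lower bound for the ReLU kernel]\label{thm:relu}
For $2<q\le\infty$ and $R\ge1$, there is $c=c(q,R)>0$ with the following property. Let $n\ge1/c$. Let $m\le cn^{q/2}$ if $q<\infty$, and $m\le e^{cn}$ if $q=\infty$. Suppose that $u_1^*,\dots,u_m^*\in\U^*$ satisfy
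\begin{equation}\label{eq:lq}
\|\alpha\|_q\le\Big\|\sum_i\alpha_iu_i^*\Big\|\le2\|\alpha\|_q\qquad\text{for all }\alpha\in\R^m .
\end{equation}
Then there is $f$ in the unit ball of $\B_n(\U)$ such that every $F$ of the form \eqref{eq:deeponet} with cost at most $R$ and
\[
\ip{u_i^*}{F(\pm e_l)}=\ip{u_i^*}{f(\pm e_l)}\qquad\text{for all }i,l
\]
has $k\ge cm$ terms.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:spread} with $\delta=1/(20R)$ to obtain an integer $s$ and unit vectors $\omega_1,\dots,\omega_m\in\R^n$. The coordinate functionals on the span of the $u_i^*$ have norm at most one. Since the dual of this span is a quotient of $\U$, there are $u_i\in\U$ with $\|u_i\|\le2$ and $\ip{u_i^*}{u_{i'}}=\mathbf 1_{i=i'}$. Set
\[
f=\frac1{2m}\sum_{i=1}^m\sigma(\ip{\omega_i}\cdot)\,u_i ,
\]
which has norm at most one.

For $g\in\B_n(\R)$, let $z(g)=(g(e_l)-g(-e_l))_{l=1}^n$. For a single neuron, the $l$-th coordinate is at most $2|\ip\omega{e_l}|$ in absolute value. Hence $|z(g)|\le2\|g\|$ in general. Moreover, $z(\sigma(\ip{\omega_i}\cdot))=\omega_i$.

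Suppose that $ks\le m/2$. For each $j\le k$, remove the $s$ indices $i$ with the largest values of $|\ip{\omega_i}{z(g_j)}|$. The set $I$ of remaining indices has at least $m/2$ elements. The linear functional
\[
\Lambda(F)=\sum_{i\in I}\sum_{l=1}^n\ip{\omega_i}{e_l}\,\ip{u_i^*}{F(e_l)-F(-e_l)}
\]
takes the same value at $F$ and $f$. However, $\Lambda(f)=|I|/(2m)\ge1/4$, while \eqref{eq:lq} and Lemma \ref{lem:spread} give
\[
\Lambda(F)=\sum_{j=1}^k\Big\langle\sum_{i\in I}\ip{\omega_i}{z(g_j)}u_i^*,\,v_j\Big\rangle\le4\delta\sum_{j=1}^k\|g_j\|\,\|v_j\|\le\frac15 .
\]
This contradiction shows that $k>m/(2s)$.
\end{proof}

For $\U=L^p$ with $1\le p<2$, the theorem applies with $q=p'$. It also applies to the hypernetwork space in function form of \cite{dummer}, which contains DeepONets and whose output space is itself an integral RKBS.

\begin{corollary}[Mesh dependence of DeepONets]\label{cor:deeponet}
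Let $\U=\B_1(\R)$, and observe each output at $d=2m+1$ equispaced points $-1=t_0<\dots<t_{2m}=1$. For every $R\ge1$, there is $c=c(R)>0$ such that the following holds for all sufficiently large $N=2n$. Some operator in the unit ball of $\B_n(\U)$ produces data that no DeepONet \eqref{eq:deeponet} of cost at most $R$ can match unless
\begin{equation}
k\ge c\,\min(d,e^{cN}).
\end{equation}
\end{corollary}
\begin{proof}
Define $\ip{u_i^*}u=\sqrt2\,m\,\big(u(t_{2i})-2u(t_{2i-1})+u(t_{2i-2})\big)$ for $i=1,\dots,m$. This vanishes on constant neurons. On a neuron with slope parameter $\omega$ and kink at $t$, it equals
\[
\sqrt2\,|\omega|\,\big(1-m|t-t_{2i-1}|\big)_+ .
\]
At most one of these $m$ numbers is nonzero, and $|\omega|\ge1/\sqrt2$ when $|t|\le1$. Hence \eqref{eq:lq} holds with $q=\infty$. Apply Theorem \ref{thm:relu} to as many of these functionals as it allows.
\end{proof}

Thus the dependence on $d$ in the count $Nd$ of \cite{dummer} comes from the norm on the basis functions, and it persists under any constant loss in cost. If the basis functions are measured in a Hilbert norm instead, Theorem \ref{thm:hilbert} gives $O(N/\eps)$ neurons on every mesh, and also for fully observed outputs.

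\section{Conclusion}
The number of neurons needed to fit vector-valued data at near-minimal cost is governed by the geometry of the output norm. For spaces of nontrivial type, the worst-case price of using $k\ge3N$ neurons has order $1+T_k\sqrt{N/k}$. In this class, type 2 is necessary and sufficient for a count that is linear in the number of data points. The count $N$ itself, familiar from kernel methods, is out of reach for every infinite-dimensional output space, even at a bounded loss in cost.

These results also clarify the role of groupwise sparsity. A Euclidean group penalty need not have exact minimizers of linear width, but it always has near-minimizers of linear width. The same holds for weight decay at any depth. In contrast, output norms of $\ell_1$ kind, including those of ReLU hypernetwork spaces, can require exponentially many neurons.

\section{Future work}
Two gaps remain. First, outside Theorem \ref{thm:continuous}, we have not determined the width of an individual space of trivial type whose dual does not contain $\ell_\infty^m$ uniformly. The bounded operators on a Hilbert space are a natural example. Second, for Hilbert outputs we only locate $\rho_\U(N,N)$ between $cN^{1/4}$ and $N^{1/2}$.

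Our lower bounds also concern the worst case. The ReLU examples use an input dimension proportional to $N$, which is natural in operator learning. It would be useful to know the corresponding widths for a fixed input dimension, and for labels generated by the solution operators of specific differential equations.

\appendix
\section{Notation}\label{sec:notation}
\begin{center}
\begin{tabular}{|c|p{11cm}|}
\hline
\textbf{Notation}&\textbf{Meaning}\\
\hline\hline
$\U$, $\B$&The output space and the integral vv-RKBS.\\ \hline
$N$, $k$, $d$&The numbers of data points, neurons, and measurements per output.\\ \hline
$\D$&The dictionary of neuron activations on the data.\\ \hline
$\|y\|_{\D,k}$, $\|y\|_\D$&The infimal cost of fitting $y$ with $k$ neurons and with any number of neurons.\\ \hline
$\rho_\U(N,k)$&The worst-case ratio of these two costs.\\ \hline
$\kappa_\U(N,\eps)$&The least $k\ge N$ for which this ratio is at most $1+\eps$.\\ \hline
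$T_k$, $C_k$&The Gaussian type 2 and cotype 2 constants on $k$ vectors.\\ \hline
$\B_n(\U)$&The ReLU vv-RKBS on the unit ball of $\R^n$.\\ \hline
$\asymp$&Equality up to positive constant factors.\\ \hline
\end{tabular}
\end{center}

\section{Additional proofs and theorems}\label{sec:additional}
The first construction is the classical one from dual BCH codes.

\begin{lemma}[Almost orthogonal vectors]\label{lem:weil}
For $k\ge N\ge2$, there are $100k$ unit vectors in $\R^N$ whose pairwise inner products are at most $CN^{-1/2}\log k/\log N$ in absolute value.
\end{lemma}
\begin{proof}
Let $Q$ be a power of two with $N/2<Q\le N$, and let $t$ be the least integer with $Q^t\ge100k$. Then $t\le C\log k/\log N$. Let $\chi\colon\mathbb F_Q\to\{\pm1\}$ be a nontrivial additive character. To each of the $Q^t$ polynomials $P(\xi)=\sum_{s=1}^tc_s\xi^{2s-1}$ over $\mathbb F_Q$, assign the unit vector
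\[
Q^{-1/2}\big(\chi(P(\xi))\big)_{\xi\in\mathbb F_Q}\in\R^Q\subset\R^N .
\]
Weil's bound \cite[Theorem 5.38]{lidl} states that $|\sum_\xi\chi(P(\xi))|\le(\deg P-1)\sqrt Q$ when $\deg P$ is odd. The difference of two distinct polynomials in our family has odd degree at most $2t-1$. The inner products are therefore at most $2t/\sqrt Q$ in absolute value.
\end{proof}

\begin{lemma}[Vectors with few large correlations]\label{lem:spread}
For $2<q\le\infty$ and $\delta>0$, there are an integer $s\ge1$ and $c>0$, depending only on $q$ and $\delta$, with the following property. Let $n\ge1/c$. Let $m\le cn^{q/2}$ if $q<\infty$, and $m\le e^{cn}$ if $q=\infty$. Then there are unit vectors $\omega_1,\dots,\omega_m\in\R^n$ such that, for every $z\in\R^n$, the sequence $(\ip{\omega_i}z)_i$ has $\ell_q$ norm at most $\delta|z|$ after its $s$ largest entries in absolute value are removed.
\end{lemma}
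\begin{proof}
Choose the $\omega_i$ independently and uniformly from $\{\pm n^{-1/2}\}^n$. An $n\times t$ matrix of independent signs has operator norm at most $C(\sqrt n+\sqrt t+x)$ with probability at least $1-2e^{-x^2}$ \cite[Theorem 4.4.5]{vershynin}. Take $x^2=t\log(em/t)+2t$ and a union bound over all sets of $t$ indices and all $1\le t\le m$. The total failure probability is at most $2\sum_{t\ge1}e^{-2t}<1$.

Fix a successful outcome and a unit vector $z$. Let $\alpha_1\ge\alpha_2\ge\cdots$ be the decreasing rearrangement of the numbers $|\ip{\omega_i}z|$. Since $\sqrt t\,\alpha_t$ is bounded by the operator norm of a matrix formed from $t$ of the $\omega_i$, we get
\[
\alpha_t\le C\Big(t^{-1/2}+\sqrt{\log(em/t)/n}\Big).
\]
For $q<\infty$, we have $\sum_{t\le m}\log^{q/2}(em/t)\le C_qm$. The $\ell_q$ norm of $(\alpha_t)_{t>s}$ is thus at most $C_q(s^{1/q-1/2}+m^{1/q}n^{-1/2})$. For $q=\infty$, it is at most $C(s^{-1/2}+\sqrt{\log(em)/n})$. In both cases, choose $s$ large and $c$ small.
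\end{proof}

\end{document}
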